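\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\SPL}{\mathrm{SPL}}
\newcommand{\NL}{\mathrm{NLSPL}}
\newcommand{\WL}{\mathrm{WSPL}}
\newcommand{\ctx}{\lesssim_{\mathrm{ctx}}}
\DeclareMathOperator{\Tr}{Tr}
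\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Runs}{Runs}

\title{Full abstraction for stabiliser programs\\ with arbitrary classical control, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Booth and Comfort interpret stabiliser programs as relations on a finite phase space, and prove full abstraction when the dimension is an odd prime and the classical operations are affine. They conjecture that, as far as possible outcomes are concerned, this survives arbitrary classical operations. In this article, we prove their conjecture for observers who may entangle the input with idle registers, and show that this proviso is necessary. The result is a special case of a theorem for every dimension $d\geq2$, qubits included: programs with arbitrary classical operations have a fully abstract and universal semantics in \emph{parallel families of relations between Pauli groups}, both for exact probabilities and for possible outcomes. Full abstraction with respect to program contexts extends to conditionals and loops. Finally, we show that the range of the phase-space semantics is optimal. In even dimension no symmetric monoidal semantics in sets and relations is fully abstract, and in odd prime dimension every Wigner-nonnegative command which defines a new relation destroys full abstraction.
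\end{abstract}

\section{Introduction}

A round of quantum error correction measures a syndrome, passes it to a decoder, and applies the Pauli operator which the decoder returns. The quantum steps are stabiliser operations, but the decoder is rarely an affine function, and the hardware is usually made of qubits. A denotational semantics for error correction should therefore accommodate both non-affine classical computation and even dimension.

Booth and Comfort \cite{BC}, building on the symplectic representation of stabiliser maps \cite{Gross,CK}, give a fully abstract semantics in affine relations to a language $\SPL$ with odd prime dimension and affine classical operations. For qubits they recover only the CSS fragment. They also interpret a language $\NL$, with arbitrary classical operations, in relations which need not be affine. They conjecture that two $\NL$ programs denote the same relation exactly when they have the same possible measurement outcomes on arbitrary density matrices.

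In this article, we remove both restrictions from their theorem and settle the conjecture. The relation denoted by a program is the support of its Wigner function, whereas its possible outcomes are governed by the range of its Choi matrix. In general these are different invariants. We show that for an $\NL$ program both are determined by one set of \emph{parallel} stabiliser maps, whose Choi matrices are orthogonal projectors. Parallelism makes sense without a Wigner function, and so the argument also works in even dimension.

Our work draws on two lines of research. The first describes stabiliser channels with affine control. For qubits these have been characterised \cite{YE}, tested for equivalence \cite{KBP}, and represented by tableaux or quadratic forms which compose \cite{Yashin,YYFK}; Bauer and Lloyd \cite{BL} treat general Abelian groups. A single Pauli relation, as defined below, is for $d=2$ the group generated by one of Yashin's tableaux, and we claim no novelty for the affine case. The second concerns Wigner functions, which give stochastic models of stabiliser circuits in odd dimension \cite{Gross,VFGE,ME}, and the obstructions to such models in even dimension \cite{CES,SDSP,ROZF}. Those obstructions apply to models which reproduce measurement outcomes. Ours uses only unitary gates and assumes nothing about how types are interpreted. We also borrow three ideas: describing all runs of a circuit as Pauli translates of one run, as in Pauli-frame simulation \cite{Stim}; comparing programs by may-testing \cite{DH}; and gate teleportation \cite{GC}.

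\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pauli} presents the stabiliser theory in terms of Pauli relations, and section~\ref{sec:mix} studies their mixtures. Section~\ref{sec:lang} interprets programs and contains the main theorems. Section~\ref{sec:limits} shows that phase-space relations can be taken no further.

\paragraph{Contributions.}
\begin{itemize}[nosep]
\item Theorem~\ref{thm:fa}: full abstraction in every dimension $d\geq 2$, with arbitrary classical control.
\item Theorem~\ref{thm:univ}: an exact description of the channels, and of the nondeterministic behaviours, which are definable in $\NL$, again in every dimension.
\item Theorem~\ref{thm:conj}: the conjecture of Booth and Comfort, for every odd $d$ and for inclusion as well as equality. The definable relations are the total relations which are invariant under a Lagrangian subgroup.
\item Theorems~\ref{thm:even} and~\ref{thm:max}: the phase-space semantics has no analogue in even dimension, and in odd prime dimension $\NL$ is a maximal language for which it is fully abstract.
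\end{itemize}

\section{Preliminaries: Pauli groups and Choi matrices}\label{sec:prelim}

Fix an integer $d\geq2$. Let $\chi(x)\coloneqq e^{2\pi ix/d}$, $X\ket j\coloneqq\ket{j+1}$ and $Z\ket j\coloneqq\chi(j)\ket j$ for $j\in\Z_d$. Let $\mu$ be the group of $2d$-th roots of unity.

A \textbf{typed environment} $\Gamma$ is a finite set of registers, each either a classical \textbf{dit} or a \textbf{qudit}. Write $n_\Gamma$ for the number of qudits and $D_\Gamma\coloneqq d^{|\Gamma|}$. Let $\A_\Gamma$ be the algebra of operators on $(\mathbb C^d)^{\otimes\Gamma}$ which are diagonal on the dits.

\begin{definition}
The \textbf{Pauli group} $\Pl_\Gamma\subseteq\A_\Gamma$ consists of the operators $\zeta X^xZ^z$, where $\zeta\in\mu$, $x,z\in\Z_d^\Gamma$, and $x$ vanishes on the dits. The class of $P$ in $\Pl_\Gamma/\mu$ is written $[P]$. A unitary on qudits is \textbf{Clifford} if it normalises their Pauli group.
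\end{definition}

Commutators of Paulis are $d$-th roots of unity, and representatives of the classes form an orthogonal basis of $\A_\Gamma$. Every Pauli satisfies $P^d=\pm1$. Its eigenvalues therefore lie in $\mu$, and it can be rescaled so that $P^d=1$. For such a $P$, the controlled Pauli
\[\Lambda_P\coloneqq\textstyle\sum_j\ket j\bra j\otimes P^j\]
is Clifford: it fixes $Z\otimes1$, sends $X\otimes1$ to $X\otimes P$, and sends $1\otimes Q$ to $Z^m\otimes Q$, where $PQP^{-1}=\chi(m)Q$.

The \textbf{phase space} $V_\Gamma$ has a summand $\Z_d^2$ for each qudit and $\Z_d$ for each dit. For $u\in V_\Gamma$, the \textbf{translation} $T_u:\A_\Gamma\to\A_\Gamma$ conjugates a qudit with coordinates $(x,z)$ by $X^xZ^z$, and a dit with coordinate $x$ by $X^x$. Writing $T_uP=u[P]\,P$ identifies $V_\Gamma$ with the character group of $\Pl_\Gamma/\mu$. Hence
\begin{equation}\label{eq:twirl}
\frac1{|V_\Gamma|}\sum_uT_u(\rho)=\frac{\Tr\rho}{D_\Gamma}\,1,\qquad\text{where}\quad |V_\Gamma|=d^{n_\Gamma}D_\Gamma .
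\end{equation}

The \textbf{Choi matrix} of a linear map $\Phi:\A_\Gamma\to\A_\Delta$ is $J(\Phi)\coloneqq\sum\Phi(\ket i\bra j)\otimes\ket i\bra j$, summed over the matrix units in $\A_\Gamma$. We have $\Phi(\rho)=\Tr_\Gamma(J(\Phi)(1\otimes\rho^{\mathsf T}))$, and $\Phi$ is completely positive if and only if $J(\Phi)\geq0$. The Hilbert--Schmidt inner product of two maps is $(\Phi,\Psi)=\Tr(J(\Phi)^\dagger J(\Psi))$, and $\Phi^\dagger$ denotes the adjoint of $\Phi$.

\section{The stabiliser theory as Pauli relations}\label{sec:pauli}

We describe stabiliser maps twice: abstractly, as relations between finite groups, and concretely, as completely positive maps.

\subsection{The group-theoretic picture}

\begin{definition}
A \textbf{Pauli relation} $s:\Gamma\to\Delta$ is a subgroup of $\Pl_\Gamma\times\Pl_\Delta$ such that
\[s\cap(\mu\times\mu)=\{(\zeta,\zeta)\mid\zeta\in\mu\}.\]
Its \textbf{direction} $\vec s$ is its image in $\Pl_\Gamma/\mu\times\Pl_\Delta/\mu$. Two Pauli relations $s,t:\Gamma\to\Delta$
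\begin{itemize}[nosep]
\item are \textbf{parallel} if $\vec s=\vec t$;
\item \textbf{meet} if $(P,Q)\in s$ and $(P,\zeta Q)\in t$, with $\zeta\in\mu$, imply $\zeta=1$.
\end{itemize}
Their \textbf{overlap} $o(s,t)$ is $|\vec s\cap\vec t\,|/(|\vec s\,|\,|\vec t\,|)$ if they meet, and $0$ otherwise. A \textbf{parallel class} is an equivalence class for parallelism.
\end{definition}

Pauli relations are closed under the converse $s^\dagger$, and under tensor product and translation:
\begin{align*}
s\otimes r&\coloneqq\{(P\otimes P',Q\otimes Q')\mid(P,Q)\in s,\ (P',Q')\in r\},\\
(u,v)s&\coloneqq\{(T_uP,T_vQ)\mid(P,Q)\in s\}.
\end{align*}
The relational composite $t\circ s$ of $s:\Gamma\to\Delta$ and $t:\Delta\to\Theta$ is a subgroup containing all $(\zeta,\zeta)$. Call it \textbf{consistent} if it is a Pauli relation, that is, if it contains no $(1,\zeta)$ with $\zeta\in\mu\setminus\{1\}$. Put
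\[\lambda(t,s)\coloneqq\frac{D_\Delta\,\bigl|\{(a,b,c)\mid(a,b)\in\vec s,\ (b,c)\in\vec t\,\}\bigr|}{|\vec s\,|\,|\vec t\,|}.\]
This is a positive element of the semiring $\N[1/d]$, because $|\vec s\,|$ and $|\vec t\,|$ divide powers of $d$.

\begin{lemma}\label{lem:geom}
The parallel class of $s$ is the set of its translates. It has $|\vec s\,|$ members, no two of which meet. The directions of $s\otimes r$ and of a consistent $t\circ s$ depend only on the directions of the factors.
\end{lemma}
\begin{proof}
For $s,t:\Gamma\to\Delta$ and $(P,Q)\in s$ lying over $\vec s\cap\vec t$, there is a unique $\theta\in\mu$ with $(P,\theta Q)\in t$. This defines a character $\theta_{s,t}$ of $\vec s\cap\vec t$, which is trivial exactly when $s$ and $t$ meet. A relation $t$ parallel to $s$ is determined by $\theta_{s,t}$. The translate $(u,v)s$ gives the character $u[P]^{-1}v[Q]$. Every character of $\vec s$ has this form, since characters extend from subgroups of finite Abelian groups. This proves the first two claims.

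The direction of $s\otimes r$ is $\vec s\times\vec r$. That of $t\circ s$ is $\vec t\circ\vec s$, since $(\zeta Q,R)\in t$ implies $(Q,\zeta^{-1}R)\in t$.
\end{proof}

\subsection{The Hilbert space picture}

The homomorphism $(P,Q)\mapsto Q\otimes\overline P$ maps $\Pl_\Gamma\times\Pl_\Delta$ onto the Pauli group of the disjoint union $\Delta\sqcup\Gamma$, with kernel $\{(\zeta,\zeta)\}$. It therefore gives a bijection $s\mapsto G_s$ between Pauli relations and \textbf{stabiliser groups}, the subgroups with no nontrivial scalar. These are Abelian, and $|G_s|=|\vec s\,|$. Define
\[\Phi_s(\rho)\coloneqq\frac1{|s|}\sum_{(P,Q)\in s}\Tr(P^\dagger\rho)\,Q,\qquad\text{so that}\qquad\Pi_s\coloneqq J(\Phi_s)=\frac1{|G_s|}\sum_{g\in G_s}g\]
is the orthogonal projector onto the fixed space of $G_s$. Directly from the formula,
\[\Phi_{s^\dagger}=\Phi_s^\dagger,\qquad\Phi_{s\otimes r}=\Phi_s\otimes\Phi_r,\qquad\Phi_{(u,v)s}=T_v\Phi_sT_{-u}.\]

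\begin{lemma}\label{lem:proj}
We have $\Tr(\Pi_s\Pi_t)=D_\Gamma D_\Delta\,o(s,t)$. The projectors of a parallel class are nonzero, mutually orthogonal, and sum to $1$. Conversely, the joint eigenprojectors of any commuting set of Paulis on $\Delta\sqcup\Gamma$ are the projectors of a parallel class. In particular, the $\Pi_s$ span $\A_\Delta\otimes\A_\Gamma$.
\end{lemma}
\begin{proof}
By orthogonality of the Paulis, $\Tr(\Pi_s\Pi_t)$ is $D_\Gamma D_\Delta/(|\vec s\,||\vec t\,|)$ times the sum of the values of $\theta_{s,t}$, which gives the formula. By lemma~\ref{lem:geom}, a parallel class then yields $|\vec s\,|$ orthogonal projectors of rank $D_\Gamma D_\Delta/|\vec s\,|$.

Now let $H$ be the Abelian group generated by $\mu$ and a commuting set of Paulis. Let $G\subseteq H$ be the subgroup fixing a joint eigenvector. Then $G\cap\mu=1$, and $H=\mu G$ because the eigenvalues lie in $\mu$. So $G=G_s$ for some $s$ whose direction depends only on $H$, and $\Pi_s$ projects onto the joint eigenspace. Applied to a single Pauli, this shows that it is a linear combination of projectors $\Pi_s$.
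\end{proof}

For qubits, the following is the composition rule of \cite{Yashin}.

\begin{lemma}\label{lem:comp}
If $t\circ s$ is consistent then $\Phi_t\Phi_s=\lambda(t,s)\,\Phi_{t\circ s}$. Otherwise $\Phi_t\Phi_s=0$.
\end{lemma}
\begin{proof}
Let $K$ be the group of triples $(P,Q,R)$ with $(P,Q)\in s$ and $(Q,R)\in t$. For $(Q',R)\in t$, the operator $\Tr(Q'^\dagger Q)R$ vanishes unless $[Q']=[Q]$, and is unchanged when $(Q',R)$ is multiplied by $(\zeta,\zeta)$. Thus
\[\Phi_t\Phi_s(\rho)=\frac{2d\,D_\Delta}{|s|\,|t|}\sum_{(P,Q,R)\in K}\Tr(P^\dagger\rho)R=\frac{\lambda(t,s)}{|t\circ s|}\sum_{(P,R)\in t\circ s}\Tr(P^\dagger\rho)R .\]
The second equality holds because $K\to t\circ s$ is a surjective homomorphism, and each of $s,t,K$ is $2d$ times as large as its image modulo scalars. If $(1,\zeta)\in t\circ s$ with $\zeta\neq1$, the last sum equals $\zeta$ times itself, so it vanishes.
\end{proof}

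\section{Mixtures and classical control}\label{sec:mix}

A non-affine classical operation is a sum of stabiliser maps, one for each input. We consider such sums first with their weights, and then without.

\subsection{Weightings}

\begin{definition}
A \textbf{weighting} $w:\Gamma\to\Delta$ is a formal combination $\sum_sw(s)\,s$ of Pauli relations with nonnegative real coefficients. Tensor product and composition are extended bilinearly, where the composite of $t$ and $s$ is $\lambda(t,s)\,(t\circ s)$ if $t\circ s$ is consistent, and $0$ otherwise. Write $w\approx w'$ if
\[\textstyle\sum_sw(s)\,o(s,t)=\sum_sw'(s)\,o(s,t)\qquad\text{for every }t:\Gamma\to\Delta.\]
A weighting is \textbf{parallel} if it is supported in one parallel class $\Cl$. It is then \textbf{stochastic} if $\sum_{v\in V_\Delta}w((0,v)s)=d^{n_\Delta}$ for every $s\in\Cl$.
\end{definition}

By lemma~\ref{lem:comp}, $w\mapsto\Phi_w\coloneqq\sum_sw(s)\Phi_s$ preserves composition and tensor product. By lemma~\ref{lem:geom}, parallel weightings are closed under both.

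\begin{proposition}\label{prop:weight}
\leavevmode
\begin{enumerate}[nosep]
\item $w\approx w'$ if and only if $\Phi_w=\Phi_{w'}$.
\item If $w,w'$ are supported in parallel classes $\Cl,\Cl'$, then $w\approx w'$ if and only if $w(s)=w'(t)$ whenever $s\in\Cl$ meets $t\in\Cl'$.
\item A parallel weighting $w$ is stochastic if and only if $\Phi_w$ preserves the trace.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $J\coloneqq J(\Phi_w)-J(\Phi_{w'})$. By lemma~\ref{lem:proj}, $w\approx w'$ says that $J$ is orthogonal to the spanning set $\{\Pi_t\}$, which proves (1).

For (2), $J$ is the sum of the blocks $\Pi_sJ\Pi_t=(w(s)-w'(t))\Pi_s\Pi_t$ over $s\in\Cl$ and $t\in\Cl'$. Moreover $\Pi_s\Pi_t\neq0$ exactly when $s$ meets $t$.

For (3), by equation~\eqref{eq:twirl}, $\Phi_w$ preserves the trace if and only if $\sum_vT_v\Phi_w$ has Choi matrix $d^{n_\Delta}1$. This Choi matrix is $\sum_{s\in\Cl}\bigl(\sum_vw((0,v)s)\bigr)\Pi_s$.
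\end{proof}

\subsection{Supports and pencils}

Sets of Pauli relations are composed and tensored elementwise, dropping inconsistent composites. Since weights cannot cancel, taking the support of a weighting preserves these operations, and turns sums into unions.

\begin{definition}
Say that $t$ \textbf{meets} a set $E$ of Pauli relations if it meets a member of $E$. Write $E\sqsubseteq E'$ if every Pauli relation which meets $E$ also meets $E'$, and $E\equiv E'$ if this holds both ways.

A \textbf{pencil} is a subset $E$ of a parallel class $\Cl$. It is \textbf{total} if for every $s\in\Cl$ there is some $v$ with $(0,v)s\in E$.
\end{definition}

Equivalent weightings have equivalent supports, and the support of a stochastic parallel weighting is a total pencil.

\begin{proposition}\label{prop:cong}
Composition, tensor product and unions are monotone for $\sqsubseteq$.
\end{proposition}
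\begin{proof}
This is clear for unions, so it suffices to compose or tensor with a single Pauli relation $r$. Fix $t$. In each case we show that either $t$ never meets the result, or there is some $t'$, independent of $E$, such that $t$ meets the result exactly when $t'$ meets $E$.

For composition, this follows from lemmas~\ref{lem:proj} and~\ref{lem:comp} and the identities
\[(\Phi_t,\Phi_r\Phi_s)=(\Phi_{r^\dagger}\Phi_t,\Phi_s),\qquad(\Phi_t,\Phi_s\Phi_r)=(\Phi_t\Phi_{r^\dagger},\Phi_s).\]
For the tensor product, $\Tr(\Pi_t(\Pi_s\otimes\Pi_r))=\Tr(N\Pi_s)$, where $N$ is the partial trace of $\Pi_t(1\otimes\Pi_r)$ over the input and output registers of $r$. The stabiliser group $G_t$ also defines a Pauli relation $\tilde t$ from all the registers of $r$ to all those of $s$. The complex conjugate of $G_r$ defines a Pauli relation $\tilde r$ with no input, such that $\Phi_{\tilde r}(1)=\Pi_r^{\mathsf T}$. Then $N=\Phi_{\tilde t}\Phi_{\tilde r}(1)$, which by lemma~\ref{lem:comp} is zero or a positive multiple of some $\Pi_{t'}$.
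\end{proof}

The next observation is the key to the conjecture. The complement of a pencil in its class is again a pencil, so stabiliser tests detect its whole orthogonal complement.

\begin{proposition}\label{prop:key}
Let $E'$ be a pencil in the class $\Cl$, put $\Pi_{E'}\coloneqq\sum_{t\in E'}\Pi_t$, and let $E$ be any set of Pauli relations of the same type. The following are equivalent:
\begin{enumerate}[nosep]
\item $E\sqsubseteq E'$;
\item no member of $\Cl\setminus E'$ meets $E$;
\item $\Pi_s\leq\Pi_{E'}$ for every $s\in E$.
\end{enumerate}
\end{proposition}
\begin{proof}
No member of $\Cl\setminus E'$ meets $E'$, so (1) implies (2). Since $1-\Pi_{E'}=\sum_{t\in\Cl\setminus E'}\Pi_t$, (2) gives $\Pi_s(1-\Pi_{E'})=0$ for $s\in E$, which is (3). Given (3), if $t$ meets $s\in E$ then $0<\Tr(\Pi_t\Pi_s)\leq\Tr(\Pi_t\Pi_{E'})$, so $t$ meets $E'$.
\end{proof}

\subsection{The symplectic picture in odd dimension}\label{sec:odd}

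In this subsection $d$ is odd, and we identify pencils with subsets of phase space. The Weyl operators $W_{(x,z)}\coloneqq\chi(x\cdot z/2)X^xZ^z$ in $\Pl_\Gamma$ satisfy $W_aW_b=\gamma^{1/2}W_{a+b}$, where $\gamma$ is their commutator and $\gamma^{1/2}$ is its square root among the $d$-th roots of unity. The \textbf{phase-point operators} are
\[A_0\coloneqq D_\Gamma^{-1}\textstyle\sum_aW_a,\qquad A_u\coloneqq T_uA_0\quad(u\in V_\Gamma).\]
We use the following standard facts \cite{Gross}.
\begin{itemize}[nosep]
\item The $A_u$ are Hermitian of trace $1$, and form a basis of $\A_\Gamma$ with $\Tr(A_uA_v)=d^{n_\Gamma}\delta_{uv}$.
\item They factorise over the registers. On a dit, $A_x=\ket x\bra x$. On a qudit, $A_0\ket j=\ket{-j}$, and $\ket x\bra x$ equals both $\frac1d\sum_zA_{(x,z)}$ and the diagonal part of each $A_{(x,z)}$.
\item A Clifford unitary $U$ satisfies $UA_uU^\dagger=A_{\varphi(u)}$ for an affine symplectomorphism $\varphi$ of the form $\omega((x,z),(x',z'))=x\cdot z'-z\cdot x'$. Every affine symplectomorphism arises in this way.
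\end{itemize}
The \textbf{Wigner matrix} of $\Phi:\A_\Gamma\to\A_\Delta$ is its matrix in these bases, with entries $d^{-n_\Delta}\Tr(A_v\Phi(A_u))$.

Let $V^q\subseteq V_\Gamma\oplus V_\Delta$ be the sum of the qudit summands, with the form $-\omega\oplus\omega$. A subgroup of $V^q$ is \textbf{Lagrangian} if it equals its symplectic complement, or equivalently if it is maximal isotropic. Define
\[\Rel(s)\coloneqq\{(u,v)\mid\Tr(A_uP)=\Tr(A_vQ)\text{ for all }(P,Q)\in s\},\qquad\Rel(E)\coloneqq\textstyle\bigcup_{s\in E}\Rel(s).\]

\begin{proposition}\label{prop:odd}
\leavevmode
\begin{enumerate}[nosep]
\item The Wigner matrix of $\Phi_s$ is $d^{-n_\Delta}$ times the indicator function of $\Rel(s)$, and $\Rel((u,v)s)=\Rel(s)+(u,v)$.
\item As $s$ ranges over a parallel class, $\Rel(s)$ ranges bijectively over the cosets of a subgroup which contains a Lagrangian. Every Lagrangian is such a subgroup.
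\item If $E'$ is a pencil, then $E\sqsubseteq E'$ if and only if $\Rel(E)\subseteq\Rel(E')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $e_u(P)\coloneqq\Tr(A_uP)$, so that $e_u(\zeta W_a)=\zeta\,u[W_a]^{-1}$. Then $e_u(PP')=\gamma^{1/2}e_u(P)e_u(P')$, where $\gamma$ is the commutator of $P$ and $P'$. The commutator of two elements of $s$ lies in $s\cap(\mu\times\mu)$, so its two components agree. Hence $(P,Q)\mapsto e_u(P)^{-1}e_v(Q)$ is a character of $s$. Its mean is $\Tr(A_v\Phi_s(A_u))$, which is therefore $1$ on $\Rel(s)$ and $0$ elsewhere. The second claim follows from $\Phi_{(u,v)s}=T_v\Phi_sT_{-u}$.

(2) As $\Phi_s\neq0$, the set $\Rel(s)$ is nonempty. It is thus a coset of the annihilator
\[\vec s^{\,\perp}\coloneqq\{(u,v)\mid u[P]=v[Q]\text{ for all }(P,Q)\in s\},\]
which has index $|\vec s\,|$. The bijection follows from (1) and lemma~\ref{lem:geom}. Exponents identify $\Pl_\Gamma/\mu\times\Pl_\Delta/\mu$ with $V^q\oplus\Z_d^k$, where $k$ counts the dits. By lemma~\ref{lem:proj}, the directions are exactly the subgroups whose operators $Q\otimes\overline P$ commute, that is, those with isotropic projection to $V^q$. The maximal ones are $L\oplus\Z_d^k$ for $L$ Lagrangian, and their annihilator is $L$.

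(3) Computing $(\Phi_s,\Phi_t)$ in the orthogonal bases $A_u$, we see from (1) that $s$ meets $t$ exactly when $\Rel(s)\cap\Rel(t)\neq\varnothing$. By (2), the complement of $\Rel(E')$ is $\Rel(\Cl\setminus E')$, where $\Cl$ is the class of $E'$. Now apply proposition~\ref{prop:key}.
\end{proof}

\section{An imperative language with arbitrary classical control}\label{sec:lang}

\subsection{Syntax}

We take the language of \cite{BC} in dimension $d$, and add conditionals and loops:
\begin{align*}
c,c'\Coloneqq{}&c\,;c'\mid\mathbf{skip}\mid\mathbf{init}\ x\mid\mathbf{qinit}\ x\mid\mathbf{disc}\ x\mid\mathbf{meas}\ x\mid\mathbf x\mathrel{*\!=}U\mid\mathbf{ctrl}_P\ x\ y\\
&\mid\mathbf y=f(\mathbf x)\mid\mathbf{if}\ x\ \mathbf{then}\ c\ \mathbf{else}\ c'\mid\mathbf{while}\ x\ \mathbf{do}\ c .
\end{align*}
Here $U$ is Clifford, $P$ is a one-qudit Pauli with $P^d=1$, and $f:\Z_d^k\to\Z_d^l$ is any function. Each term $c:\Gamma\to\Delta$ transforms typed environments:
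\begin{itemize}[nosep]
\item $\mathbf{init}$ and $\mathbf{qinit}$ create a dit and a qudit in the state $0$, and $\mathbf{disc}$ discards a dit;
\item $\mathbf{meas}$ turns a qudit into a dit by a standard basis measurement;
\item $\mathbf x\mathrel{*\!=}U$ applies $U$, and $\mathbf{ctrl}_P\ x\ y$ applies $P^j$ to the qudit $y$ when the dit $x$ holds $j$;
\item $\mathbf y=f(\mathbf x)$ keeps the dits $\mathbf x$ and writes to fresh dits $\mathbf y$;
\item guards are dits, the branches of a conditional have the same type, and a loop body has type $\Gamma\to\Gamma$.
\end{itemize}
As in \cite{BC}, a term remains well-formed when fresh \textbf{idle} registers are added to $\Gamma$ and $\Delta$.

Call the whole language $\WL_d$. Removing conditionals and loops gives $\NL_d$, and further requiring $f$ to be affine gives $\SPL_d$. For an odd prime $d$, the last two are the languages of \cite{BC}. There, multiplication is the only non-affine primitive, but it generates the others because every function over a finite field is polynomial.

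\subsection{Operational semantics}

Each term determines a completely positive map $\ch c:\A_\Gamma\to\A_\Delta$. Atomic terms act as described above, and sequencing is composition. Let $B_0$ and $B_{\neq0}$ restrict a state to the part where the guard is zero and nonzero. Then
\[\ch{\mathbf{if}\ x\ \mathbf{then}\ c\ \mathbf{else}\ c'}\coloneqq\ch cB_{\neq0}+\ch{c'}B_0,\qquad\ch{\mathbf{while}\ x\ \mathbf{do}\ c}\coloneqq\sum_{m\geq0}B_0(\ch cB_{\neq0})^m .\]
These maps do not increase the trace, and for $\NL_d$ they preserve it.

\begin{definition}\label{def:obs}
Let $c,c':\Gamma\to\Delta$.
\begin{itemize}
\item They are \textbf{observationally equivalent} if $\ch c=\ch{c'}$.
\item Write $c\lesssim c'$ if, for all idle registers $\Theta$, all density matrices $\rho\in\A_{\Gamma\sqcup\Theta}$ and all effects $0\leq N\leq1$ in $\A_{\Delta\sqcup\Theta}$,
\[\Tr\bigl(N(\ch c\otimes1)(\rho)\bigr)>0\implies\Tr\bigl(N(\ch{c'}\otimes1)(\rho)\bigr)>0 .\]
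They are \textbf{nondeterministically observationally equivalent} if $c\lesssim c'\lesssim c$.
\item A \textbf{closed context} $C[-]$ is a program with one hole, no input and only classical output. The hole may sit beside idle registers, or inside conditionals and loops. Write $c\ctx c'$ if, for every closed context, each output of positive probability for $C[c]$ has positive probability for $C[c']$.
\end{itemize}
\end{definition}

The two equivalences are those of \cite{BC}. The nondeterministic one is stated there without mention of idle registers; example~\ref{ex:idle} shows why they must be allowed.

Several standard subroutines are available in $\SPL_d$. The Fourier and controlled-$X$ gates give uniformly random dits, Bell pairs and Bell measurements. Registers can be renamed, qudits can be discarded, and $\mathbf{ctrl}_X$ loads a dit into a fresh qudit. Finally, any Pauli with $P^d=1$ can be measured nondestructively. Apply $\Lambda_P$ with its control in the uniform superposition, and measure the control in the Fourier basis. The Kraus operators are the eigenprojectors $\frac1d\sum_j\chi(-mj)P^j$.

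\subsection{Denotational semantics}

Let $a:\Gamma\to\Delta$ be an atomic term of $\SPL_d$. On the registers it mentions, put $\den a\coloneqq(|\vec s_a|/D_\Delta)\,s_a$, where $s_a$ is the following Pauli relation.
\begin{center}
\begin{tabular}{l|l}
\textbf{Term} $a$&\textbf{Elements of} $s_a$\\\hline
$\mathbf{skip}$&$(Q,Q)$\\
$\mathbf{init}\ x$, \ $\mathbf{qinit}\ x$&$(\zeta,\zeta Z^z)$\\
$\mathbf{disc}\ x$&$(\zeta,\zeta)$\\
$\mathbf{meas}\ x$&$(\zeta Z^z,\zeta Z^z)$\\
$\mathbf x\mathrel{*\!=}U$&$(U^\dagger QU,Q)$\\
$\mathbf{ctrl}_P\ x\ y$&$(\Lambda_P^\dagger Q\Lambda_P,Q)$\\
$\mathbf y=M\mathbf x+b$&$(\zeta\chi(z'\cdot b)Z^{z+M^{\mathsf T}z'},\ \zeta Z^z\otimes Z^{z'})$
\end{tabular}
\end{center}
For tuples of classical values $i$ and $j$, let
\[[i\mapsto j]\coloneqq\{(P,Q)\mid\bra iP\ket i=\bra jQ\ket j\},\]
whose projector is $\ket j\bra j\otimes\ket i\bra i$. A non-affine assignment denotes $\sum_i[i\mapsto(i,f(i))]$. Idle registers are tensored on with $\den{\mathbf{skip}}$, and sequencing is composition. Conditionals and loops are interpreted by their operational formulae, with $[0\mapsto0]$ in place of $B_0$ and $\sum_{j\neq0}[j\mapsto j]$ in place of $B_{\neq0}$.

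The \textbf{nondeterministic denotation} $\Runs(c)$ is the support of $\den c$. It can be computed by the same clauses without any weights.

\begin{lemma}\label{lem:sound}
The weighting $\den c$ is well defined, and $\Phi_{\den c}=\ch c$. If $c$ is in $\NL_d$, then $\den c$ is parallel and stochastic with values in $\N[1/d]$, so $\Runs(c)$ is a total pencil.
\end{lemma}
\begin{proof}
In each row of the table, $s_a$ consists of the pairs $(\ch a^\dagger Q,Q)$ with $Q\in\Pl_\Delta$ and $\ch a^\dagger Q\neq0$. Expanding $\ch a(\rho)$ in the Pauli basis therefore gives $\ch a=(|\vec s_a|/D_\Delta)\Phi_{s_a}$. The equation for all terms follows by induction from lemma~\ref{lem:comp}. The series for a loop converges because its partial sums $w$ increase and satisfy $w(s)\leq\Tr J(\Phi_w)\leq D_\Gamma$.

All the relations $[i\mapsto j]$ of a given type are parallel, as their direction is the whole group. So every atomic term denotes a parallel weighting over $\N[1/d]$, and hence so does every term of $\NL_d$. It is stochastic by proposition~\ref{prop:weight}.
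\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
Let $d\geq2$, and let $c,c':\Gamma\to\Delta$ be terms of $\WL_d$.
\begin{enumerate}[nosep]
\item $c$ and $c'$ are observationally equivalent if and only if $\den c\approx\den{c'}$.
\item $c\ctx c'$ if and only if $\Runs(c)\sqsubseteq\Runs(c')$.
\item If $c'$ is in $\NL_d$, then $c\lesssim c'$ if and only if $\Runs(c)\sqsubseteq\Runs(c')$.
\end{enumerate}
Whenever the denotational condition fails, a closed $\SPL_d$ context witnesses the failure.
\end{theorem}
\begin{proof}
Part (1) is lemma~\ref{lem:sound} together with proposition~\ref{prop:weight}.

For a Pauli relation $t:\Gamma\to\Delta$, consider the following closed $\SPL_d$ context. Correlate each register of $\Gamma$ with an idle copy, using a Bell pair for a qudit and a shared random value for a dit. Run $c$, which produces the state $J(\ch c)/D_\Gamma$. Load the dits into qudits, measure generators of $G_t$, and keep only the outcomes. One outcome has probability
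\[\Tr\bigl(\Pi_tJ(\ch c)\bigr)/D_\Gamma=D_\Delta\textstyle\sum_s\den c(s)\,o(s,t),\]
which is positive exactly when $t$ meets $\Runs(c)$. This proves the final claim, and the forward implications of (2) and (3).

Conversely, suppose that $\Runs(c)\sqsubseteq\Runs(c')$. Contexts act on supports by composition, tensor product and union, so proposition~\ref{prop:cong} gives $\Runs(C[c])\sqsubseteq\Runs(C[c'])$. A classical output $j$ is possible exactly when $[()\mapsto j]$ meets the set of runs. This proves (2).

If $c'$ is in $\NL_d$, then $E'\coloneqq\Runs(c')$ is a pencil. By proposition~\ref{prop:key}, there are $\alpha,\beta>0$ such that
\[J(\ch c)\leq\alpha\,\Pi_{E'}\leq\beta\,J(\ch{c'}).\]
So $\beta\ch{c'}-\ch c$ is completely positive, and $c\lesssim c'$.
\end{proof}

For two terms of $\NL_d$, propositions~\ref{prop:weight} and~\ref{prop:key} reduce these conditions to comparing the members of two parallel classes which meet. For affine programs they become equality.

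\begin{corollary}
A term of $\SPL_d$ has a single run. Two such terms are equivalent, in any of the senses of definition~\ref{def:obs}, if and only if their runs are equal.
\end{corollary}
\begin{proof}
The first claim is by induction, as $\ch c\neq0$. If $\{s\}\equiv\{s'\}$ then $\Pi_s=\Pi_{s'}$ by proposition~\ref{prop:key}, so $s=s'$ by comparing Pauli coefficients. Conversely, the weight of the run is fixed by trace preservation.
\end{proof}

\subsection{Universality}

The conditions in lemma~\ref{lem:sound} are also sufficient. The proof uses gate teleportation \cite{GC}, and needs no normal form for subgroups when $d$ is composite.

\begin{theorem}[Universality]\label{thm:univ}
Let $d\geq2$.
\begin{enumerate}[nosep]
\item Up to $\approx$, the denotations of $\NL_d$ terms are exactly the stochastic parallel weightings with values in $\N[1/d]$.
\item Up to $\equiv$, their sets of runs are exactly the total pencils.
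\item Up to $\equiv$, every set of Pauli relations $\Gamma\to\Delta$ is the set of runs of a $\WL_d$ term.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $s:\Gamma\to\Delta$. For each $u\in V_\Gamma$, fix a probability distribution $\kappa(\cdot\,|u)$ on $V_\Delta$ with values in $\N[1/d]$. The following $\NL_d$ program works in fresh registers, which it renames at the end.
\begin{enumerate}[label=(\roman*)]
\item Prepare a maximally mixed qudit for each register of $\Delta$ and of a copy $\Gamma'$ of $\Gamma$, and measure generators of $G_s$. The state is now proportional to $\Pi_{s'}$ for a known $s'$ parallel to $s$. By lemma~\ref{lem:geom}, some Pauli conjugates $\Pi_{s'}$ to $\Pi_s$; compute it from the outcomes and apply it. Measure the registers which should be dits. This leaves the state $\Pi_s/\Tr\Pi_s$ unchanged.
\item Measure each input qudit with its copy in the Bell basis, and subtract from each input dit its copy. Discard $\Gamma$ and $\Gamma'$. The outcomes are labelled by $u\in V_\Gamma$, with effects $d^{-n_\Gamma}(1\otimes T_u)J(\mathrm{id})$ on $\Gamma'\sqcup\Gamma$. On input $\rho$, outcome $u$ leaves $\Delta$ in the unnormalised state $\Phi_s(T_{-u}\rho)/(d^{n_\Gamma}\Tr\Pi_s)$.
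\item Sample $v$ from $\kappa(\cdot\,|u)$, as a function of $u$ and finitely many random dits. Apply $T_v$, and discard everything except $\Delta$.
\end{enumerate}
The resulting channel is a positive multiple of
\begin{equation}\label{eq:tele}
\textstyle\sum_{u,v}\kappa(v|u)\,\Phi_{(u,v)s}.
\end{equation}

For (1), given $w$, choose $s$ in its class and put $\kappa(v|u)\coloneqq d^{-n_\Delta}w((u,v)s)$. Each member of the class occurs equally often in \eqref{eq:tele}, so the channel is a multiple of $\Phi_w$. Both preserve the trace, so they are equal.

For (2), given a total pencil $E$ and $s\in E$, each set $\{v\mid(u,v)s\in E\}$ is nonempty. Choose $\kappa(\cdot\,|u)$ with exactly this support. Then \eqref{eq:tele} is $\Phi_w$ for a weighting with support $E$.

For (3), replace the correction in step (iii) by a loop which diverges unless $u=0$. This defines a positive multiple of $\Phi_s$. Conditionals on random dits give finite unions, and a program which always diverges gives the empty set.
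\end{proof}

\subsection{The conjecture of Booth and Comfort}

Let $d$ be odd. The semantics of \cite{BC} assigns to each term $c:\Gamma\to\Delta$ of $\NL_d$ a relation $\Rel(c)\subseteq V_\Gamma\oplus V_\Delta$:
\begin{itemize}[nosep]
\item classical operations denote their graphs;
\item $\mathbf{qinit}$ denotes the line $\{(0,z)\mid z\in\Z_d\}$, and $\mathbf{meas}$ denotes $(x,z)\mapsto x$;
\item a Clifford gate denotes its affine symplectomorphism;
\item $\mathbf{ctrl}_P$, for $P$ proportional to $W_a$, denotes $(j,v)\mapsto(j,v+ja)$.
\end{itemize}
Idle registers carry the identity relation, and sequencing is relational composition.

\begin{theorem}\label{thm:conj}
Let $d$ be odd, and let $c,c':\Gamma\to\Delta$ be terms of $\NL_d$. Then
\[\Rel(c)\subseteq\Rel(c')\iff c\lesssim c'\iff c\ctx c'.\]
In particular, $c$ and $c'$ are nondeterministically observationally equivalent if and only if $\Rel(c)=\Rel(c')$.

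Moreover, $R\subseteq V_\Gamma\oplus V_\Delta$ is denoted by a term of $\NL_d$ if and only if it is total and $R+L=R$ for some Lagrangian $L$.
\end{theorem}
\begin{proof}
By the facts recalled in section~\ref{sec:odd}, the Wigner matrix of each atomic term is nonnegative, and its support is the relation listed above. Supports of nonnegative matrices compose relationally. So $\Rel(c)$ is the support of the Wigner matrix of $\ch c$, which is $\Rel(\Runs(c))$ by lemma~\ref{lem:sound} and proposition~\ref{prop:odd}(1). As $\Runs(c')$ is a pencil, proposition~\ref{prop:odd}(3) and theorem~\ref{thm:fa} give the equivalences.

By proposition~\ref{prop:odd}(2), the sets $\Rel(E)$ for pencils $E$ are exactly those invariant under a Lagrangian. Let $s_0$ be the member of the class of $E$ with $0\in\Rel(s_0)$. Then $(u,v)\in\Rel(E)$ if and only if $(u,v)s_0\in E$. Hence $\Rel(E)$ is total, in the sense that every $u$ is related to some $v$, exactly when $E$ is total. The last claim now follows from theorem~\ref{thm:univ}(2) and proposition~\ref{prop:odd}(3).
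\end{proof}

If idle registers are excluded from definition~\ref{def:obs}, the conjecture is false.

\begin{example}\label{ex:idle}
Let $c$ apply $T_v$ to one qudit, for a uniformly random $v\in\Z_d^2$ which it then discards. Let $c'$ do the same, but replace $v=0$ by $(1,0)$. By equation~\eqref{eq:twirl}, every density matrix $\rho$ has
\[\ch c(\rho)=\tfrac1d1,\qquad\ch{c'}(\rho)\geq\tfrac1d1-\tfrac1{d^2}\rho>0 .\]
So both programs make every nonzero effect possible on every one-qudit input. However, $\Rel(c')$ omits the diagonal whilst $\Rel(c)$ does not, and a Bell pair distinguishes them. The equivalence without idle registers is therefore not a congruence, and no compositional semantics can capture it.
\end{example}

\section{The limits of phase-space relations}\label{sec:limits}

Theorem~\ref{thm:conj} assumes that the dimension is odd and that the language is $\NL$. We show that neither assumption can be dropped.

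\subsection{Even dimension}

One might hope to treat qubits with a different, perhaps infinite, phase space. The next theorem rules this out. The proof extracts a noncontextual valuation from the controlled Pauli gates, and then applies the Peres--Mermin argument \cite{Peres,Mermin}; see \cite{ROZF} for that argument in even dimension.

\begin{theorem}\label{thm:even}
Let $d$ be even. Let $\mathcal S$ be a symmetric monoidal functor from Clifford unitaries to sets and relations with the Cartesian product, sending $n$ qudits to $\Omega^n$. Then $\mathcal S(Z^{d/2})=1_\Omega$. Consequently, $\SPL_d$ has a fully abstract symmetric monoidal semantics in sets and relations if and only if $d$ is odd.
\end{theorem}
\begin{proof}
We may assume that $\Omega$ is nonempty. Each $\mathcal S(U)$ is an invertible relation, hence a bijection. For a two-qudit Pauli $P$ with $P^d=1$, write
\[\mathcal S(\Lambda_P)(b,\xi)=\bigl(\nu_P^\xi(b),\,g_P^b(\xi)\bigr)\qquad(b\in\Omega,\ \xi\in\Omega^2).\]
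Any two gates $\Lambda_P$ and $\Lambda_Q$ with a common control and disjoint targets commute. Evaluating at $(b,\xi,\xi)$ and reading off the control shows that $\nu_P^\xi$ and $\nu_Q^\xi$ commute, for \emph{all} $P$ and $Q$.

Now suppose that $PQ=QP$. Then $\Lambda_P$ and $\Lambda_Q$ also commute when they have distinct controls and a common target. Reading off the control of $\Lambda_Q$ gives $\nu_Q^{g_P^b(\xi)}=\nu_Q^\xi$. Together with $\Lambda_{QP}=\Lambda_Q\Lambda_P$, this yields
\[\nu_{QP}^\xi=\nu_Q^\xi\,\nu_P^\xi .\]
In particular $(\nu_P^\xi)^d=1_\Omega$. So, for fixed $\xi$, the maps $\nu_P\coloneqq\nu^\xi_P$ generate an Abelian group.

Let $Y\coloneqq X^{d/2}$, so that $YZ=-ZY$. Both of the products
\[N\coloneqq(Y\otimes Y)(Z\otimes Z),\qquad-N=(Y\otimes Z)(Z\otimes Y)\]
have commuting factors. Therefore
\[\nu_N=\nu_{Y\otimes1}\,\nu_{1\otimes Y}\,\nu_{Z\otimes1}\,\nu_{1\otimes Z}=\nu_{-N}=\nu_{-1}\,\nu_N ,\]
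and $\nu_{-1}=1_\Omega$. But $\Lambda_{-1}=Z^{d/2}\otimes1$, so $\nu_{-1}=\mathcal S(Z^{d/2})$.

A fully abstract semantics identifies programs which implement the same unitary, and so restricts to such a functor. It must also separate $Z^{d/2}$ from $\mathbf{skip}$, which is impossible. For odd $d$, the semantics of theorem~\ref{thm:conj} is fully abstract on $\SPL_d$, where all our equivalences coincide.
\end{proof}

Pauli relations escape this theorem because the Pauli group of two registers is not the Cartesian product of their Pauli groups: the two copies of $\mu$ are identified.

\subsection{Larger languages}

Any channel with a nonnegative Wigner matrix can be added to $\NL$ as an atomic term, denoting the support of that matrix. This covers, for example, classically controlled Clifford gates.

\begin{theorem}\label{thm:max}
Let $p$ be an odd prime, and let $\mathcal L$ be such an extension of $\NL_p$. Suppose that equality of $\Rel$ on $\mathcal L$ coincides with either
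\begin{enumerate}[nosep,label=(\alph*)]
\item nondeterministic observational equivalence, or
\item equality of possible outputs in all closed $\mathcal L$-contexts.
\end{enumerate}
Then every relation denoted in $\mathcal L$ is already denoted in $\NL_p$.
\end{theorem}
\begin{proof}
Suppose that $R=\Rel(c)$ is not denoted in $\NL_p$. It is total, because $\ch c$ preserves the trace and $\Tr A_u=1$. By theorem~\ref{thm:conj}, it is invariant under no Lagrangian. We use $c$ to prepare a state whose relation omits exactly one point.

Running $c$ on halves of Bell pairs and shared random dits gives a program without input. Its relation is $\{(v,\bar u)\mid(u,v)\in R\}$, where $u\mapsto\bar u$ negates the $z$-coordinates. This map reverses $\omega$, so the new relation is again invariant under no Lagrangian. Loading the dits into qudits cannot make it definable in $\NL_p$, since measurement undoes the loading. We may thus assume that $R$ is a nonempty subset of $V=\F_p^{2n}$, and that the subspace $M\coloneqq\{m\mid R+m=R\}$ contains no Lagrangian.

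In particular $R\neq V$. Apply a random translation whose set of possible values is $S\coloneqq V\setminus(-R)$. A point $v$ lies outside $R+S$ exactly when $R-v\subseteq R$. So the relation becomes $V\setminus M$.

Choosing a symplectic basis adapted to $M$ and applying the corresponding Clifford gate, we may take
\[M=(\F_p^2)^i\oplus(0\oplus\F_p)^j\oplus(0\oplus0)^k,\]
where $k\geq1$ because $M$ contains no Lagrangian. Discard the first $i$ qudits and measure the next $j$. This denotes the quotient map $V\to V/M$, so the relation becomes the whole phase space minus the origin. Finally, if the outcome $y\in\F_p^j$ is nonzero, apply a uniformly random translation to the last $k$ qudits. This does not change the relation. We have prepared a state
\[\sigma=\textstyle\sum_y\ket y\bra y\otimes\sigma_y ,\]
in which $\sigma_y$ is a positive multiple of $1$ for $y\neq0$, and $\sigma_0$ is a strictly positive combination of the $A_v$ with $v\in\F_p^{2k}\setminus\{0\}$. The relation of $\sigma$ differs from that of the maximally mixed state, so by hypothesis the two are inequivalent.

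In case (a), programs without input are equivalent exactly when their states have the same kernel. So the projector $N$ onto $\ker\sigma_0$ is nonzero. The Clifford gate of any linear symplectomorphism of $\F_p^{2k}$ preserves the relation of $\sigma$. By hypothesis it therefore preserves $N$. The symplectic group is transitive on nonzero vectors and $\sum_vA_v=p^k1$, so $N=\alpha1+\beta A_0$. Since $0=\Tr(N\sigma_0)=\alpha\Tr\sigma_0$, we obtain $N=\beta A_0$.

In case (b), some output of a closed context is possible for the maximally mixed state but not for $\sigma$. It is described by an effect $N\neq0$ with $\Tr(N\sigma)=0$. The context has a nonnegative Wigner matrix, so $\Tr(NA_v)\geq0$ for all $v$. It follows that $\Tr(NA_v)=0$ for all $v\neq0$, and again $N$ is a multiple of $A_0$.

In both cases this is absurd: $N$ is nonzero and positive semidefinite, whereas $A_0$ has both $1$ and $-1$ as eigenvalues, since $k\geq1$.
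\end{proof}

\begin{example}\label{ex:axes}
A classically controlled Fourier gate can prepare a mixture of $\ket0$ and its Fourier transform. The relation is the union of the two axes of $\F_p^2$. It has $2p-1$ points, so it is invariant under no Lagrangian. It intersects every affine line, so by theorem~\ref{thm:fa}(2) the state has the same possible outputs as the maximally mixed state in every closed context. Yet it has rank $2<p$, so an arbitrary effect separates them. Thus theorem~\ref{thm:fa}(3) also needs its hypothesis on $c'$.
\end{example}

\section{Conclusion}

Stabiliser programs with arbitrary classical operations have a fully abstract and universal semantics in every dimension: stochastic parallel weightings for probabilities, and total pencils for possible outcomes. In odd dimension, pencils are the relations invariant under a Lagrangian, which proves the conjecture of Booth and Comfort. For qubits and for conditionals, phase-space relations provably fail, and general sets of Pauli relations take their place.

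Two questions about conditionals remain open. We have not characterised the exact channels which they define; trace preservation is known not to suffice \cite{HHG}. Nor have we given a combinatorial description of $\lesssim$ for such programs, where by example~\ref{ex:axes} it differs from $\ctx$.

\end{document}
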